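\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\into}{\int_\Omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\esup}{\operatorname{ess\,sup}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{A sharp uniqueness class for stationary viscous\\
Hamilton--Jacobi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract}
We prove a comparison principle for unbounded solutions of
\[
\lambda u-\dive a(x,\nabla u)=H(x,\nabla u)\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\lambda\ge0$, $a$ is measurable in $x$ and strongly monotone, and $H$
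satisfies $|H(x,\xi)|\le\gamma|\xi|^q+f(x)$ and the corresponding local
Lipschitz bound, with $\frac N{N-1}<q<2$ and $f\in L^{N/q'}(\Omega)$. We assume
no convexity of $H$ and no smallness of $f$. Uniqueness holds among all
solutions whose distribution function is asymptotically strictly smaller than
that of the classical radial counterexample, so that both the exponent and the
constant defining the class are optimal. We also prove uniqueness for
$q=\frac N{N-1}$ in an Orlicz class proposed by Barles and Porretta.
\end{small}

\medskip
\noindent{\bf MSC}: {\bf 35J60} (35B51, 35A02, 35R05).

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^N$, $N\ge3$, and let
$\lambda\ge0$. This paper concerns the uniqueness of unbounded solutions of
\begin{equation}\label{pb}
\begin{cases}
\lambda u-\dive a(x,\nabla u)=H(x,\nabla u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
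\end{equation}
Here $a$ and $H$ are Carath\'eodory functions such that, for a.e.\ $x$ and all
$\xi,\eta\in\R^N$,
\begin{gather}
(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge\alpha|\xi-\eta|^2,
\qquad |a(x,\xi)|\le\beta|\xi|,\label{a}\\
|H(x,\xi)|\le\gamma|\xi|^q+f(x),\label{h1}\\
|H(x,\xi)-H(x,\eta)|\le
L\,\big(f(x)+|\xi|^q+|\eta|^q\big)^{1/q'}\,|\xi-\eta|,\label{h2}
\end{gather}
with $\alpha,\beta,\gamma,L>0$, $1<q<2$ and $q'=\frac q{q-1}$. The basic
example is
\begin{equation}\label{mod}
\lambda u-\dive(A(x)\nabla u)=c(x)|\nabla u|^q+f_0(x),
\end{equation}
with a bounded, measurable, coercive matrix $A$, $|c|\le\gamma$ and
$|f_0|\le f$. The coefficient $c$ may change sign. Hamiltonians of game type,
such as $|\xi_1|^q-|\xi_2|^q+f_0(x)$, are allowed as well.

Suppose that $\frac N{N-1}<q<2$, that is $2<q'<N$, and set
\[
\kappa=\frac{2-q}{q-1}=q'-2,\qquad \sigma=\frac N\kappa .
\]
The natural scaling of the problem is $u\mapsto r^\kappa u(r\,\cdot)$. It
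singles out the spaces $L^\sigma$ for $u$ and $L^{N/q'}$ for $f$. We assume that
$f\in L^{N/q'}(\Omega)$ or, more generally, that
\begin{equation}\label{f}
\lim_{t\to\infty}t^{N/q'}\,|\{f>t\}|=0 .
\end{equation}
Some restriction on the solutions is unavoidable. As is well known (see
\cite{BP}), the equation $-\alpha\Delta u=\gamma|\nabla u|^q$ in the unit ball
has, besides $u=0$, the solution
\begin{equation}\label{U}
U(x)=\Lambda\,(|x|^{-\kappa}-1),\qquad
\Lambda=\frac1\kappa\Big(\frac{\alpha(N-q')}{\gamma}\Big)^{\frac1{q-1}},
\end{equation}
which even lies in $H^1_0$ when $q>1+\frac2N$.

For $f\in L^{N/q'}(\Omega)$, with a size condition if $\lambda=0$, Grenon, Murat
and Porretta \cite{GMP1,GMP2} constructed solutions such that
\begin{equation}\label{en}
(1+|u|)^{\bar q-1}u\in H^1_0(\Omega),\qquad \bar q=\frac{(N-2)(q-1)}{2(2-q)} .
\end{equation}
Barles and Porretta \cite{BP} proved uniqueness in this class by two methods.
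For $q\le1+\frac2N$, condition \eqref{en} gives $|\nabla u|^{q-1}\in L^N$, and
they linearize the equation. For larger $q$, which is the case of their main
theorem, this integrability is not available with measurable coefficients. They
then assume that the operator is linear, that $H$ is convex in $\xi$ and, if
$\lambda=0$, that the data satisfy a size condition. Leonori and Porretta
\cite{LP} later replaced convexity by convexity at infinity, again for linear
operators. Comparison results for nonlinear operators can be found in
\cite{BMMP,Po,BDMP}, and both methods are extended to parabolic problems in
\cite{LM}. To our knowledge, no earlier result covers the whole range
$1+\frac2N<q<2$, with measurable coefficients and critical data, without some
form of convexity.

We show that convexity is not needed, and we determine how singular a solution
has to be for uniqueness to fail. For a measurable function $z$, put
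\[
[z]=\limsup_{k\to\infty}\;
k\,\Big(\frac{|\{|z|>k\}|}{\omega_N}\Big)^{1/\sigma},
\]
where $\omega_N$ is the volume of the unit ball. Thus $[U]=\Lambda$, whereas
$[z]=0$ for all $z\in L^\sigma(\Omega)$. Solutions are understood in the
renormalized sense (Definition \ref{def}), which includes all weak solutions in
$H^1_0(\Omega)$.

\begin{theo}\label{main}
Let $\frac N{N-1}<q<2$ and $\lambda\ge0$. Assume \eqref{a}--\eqref{h2} and
\eqref{f}. If $u$ is a subsolution and $v$ a supersolution of \eqref{pb} with
\[
[u^+]<\Lambda,\qquad [v^-]<\Lambda,
\]
then $u\le v$ a.e.\ in $\Omega$. In particular, \eqref{pb} has at most one
solution with $[u]<\Lambda$.
\end{theo}

By \eqref{U}, the statement becomes false if $<\Lambda$ is replaced by
$\le\Lambda$. Theorem \ref{main} contains the uniqueness part of
\cite[Theorem 1.1]{BP}, and its versions for general convex $H$ in
\cite[Theorems 2.1, 2.2 and 3.1]{BP}. Indeed, \eqref{en} and Sobolev's inequality
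give $u\in L^\sigma(\Omega)$, hence $[u]=0$. Moreover, a convex $H$ satisfying
\eqref{h1} satisfies \eqref{h2}: if $r^q=f(x)+|\xi|^q+|\eta|^q$, then
$|H(x,\cdot)|\le Cr^q$ on $B_{2r}$, so that $H(x,\cdot)$ is Lipschitz on $B_r$
with constant $2Cr^{q-1}$.

Theorem \ref{main} is proved in Section 2, by combining two results. The first
says that $[u^+]$ and $[v^-]$ never take values in $(0,\Lambda)$. The second is
a comparison principle in which both the data and the solutions are only
required to lie in Morrey spaces. That section ends with examples on the
optimality of the assumptions. In Section 3 we treat the limiting value
$q=\frac N{N-1}$, which was left open in the last remark of \cite{BP}.

\section{The case $\frac N{N-1}<q<2$}

Functions on $\Omega$ are extended by zero to $\R^N$, and
$T_n(t)=\max\{-n,\min\{t,n\}\}$. The next definition and Lemmas \ref{diff} and
\ref{lev} apply to any $q\in(1,2)$ and $f\in L^1(\Omega)$.

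\begin{defi}\label{def}
Let $h\in L^1(\Omega)$. A function $u\in W^{1,q}_0(\Omega)$ is a (renormalized)
subsolution with right-hand side $h$ if $T_n(u)\in H^1_0(\Omega)$ for all $n$,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1n\into|\nabla T_n(u)|^2=0,
\end{equation}
and
\begin{equation}\label{ren}
\lambda\into u\,S(u)\varphi+\into a(x,\nabla u)\cdot\nabla(S(u)\varphi)
\le\into h\,S(u)\varphi
\end{equation}
for every compactly supported Lipschitz function $S\ge0$ and every
$\varphi\ge0$ in $H^1_0(\Omega)\cap L^\infty(\Omega)$. For a supersolution,
\eqref{ren} is reversed. Sub- and supersolutions of \eqref{pb} correspond to
$h=H(x,\nabla u)$, and a solution is a function which is both.
\end{defi}

Weak sub- and supersolutions in $H^1_0(\Omega)$ clearly satisfy this
definition. So do the renormalized ones in the class \eqref{en} which are used in
\cite{BP} when $\frac12<\bar q<1$. They belong to
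$W_0^{1,N(q-1)}(\Omega)\subset W^{1,q}_0(\Omega)$ by \cite[Lemma 3.1]{BP}, and
$\into|\nabla T_n(u)|^2=O(n^{2-2\bar q})=o(n)$.

The main idea is that one can linearize without knowing that
$|\nabla u|^{q-1}\in L^N$. It is enough to control this coefficient in a Morrey
space with the same scaling, and only on the set $\{u>v\}$. Such a bound
involves powers of the gradient below $2$, so it follows from a local energy
estimate, for which measurable coefficients are no obstacle. We first write down
the inequality on which all our estimates rest.

Call $\psi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is bounded,
nondecreasing, Lipschitz and piecewise $C^1$, with $\psi(0)=0$.

\begin{lem}\label{diff}
Assume \eqref{a}. Let $u$ be a subsolution and $v$ a supersolution, with
right-hand sides $h_1$ and $h_2$, and let $z=(u-v)^+$. Let $P,Q\in L^1(\Omega)$
be nonnegative, with $\beta(|\nabla u|+|\nabla v|)\le P$ and $h_1-h_2\le Q$
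a.e.\ on $\{z>0\}$. Then
\begin{equation}\label{star}
\alpha\into|\nabla z|^2\psi'(z)\,\zeta\le
\into\big(P|\nabla\zeta|+Q\zeta\big)\psi(z)
\end{equation}
for every admissible $\psi$ and every Lipschitz function $\zeta\ge0$ on $\R^N$.
\end{lem}

\begin{proof}
Let $S_n(t)=\min\{1,(2-|t|/n)^+\}$ and $\Theta_n=S_n(u)S_n(v)$. We have
\[
\Theta_n\psi(z)\zeta=S_n(u)S_n(v)\,\psi\big((T_{2n}(u)-T_{2n}(v))^+\big)\,\zeta ,
\]
where $S_n(u),S_n(v)\in H^1\cap L^\infty$ and the third factor is in
$H^1_0\cap L^\infty$. This test function is therefore allowed both for $u$ and
for $v$. Subtract the two inequalities and drop the term
$\lambda\into(u-v)\Theta_n\psi(z)\zeta\ge0$. By \eqref{a},
\[
\alpha\into\Theta_n|\nabla z|^2\psi'(z)\zeta\le
\into\big(P|\nabla\zeta|+Q\zeta\big)\psi(z)
+C\into(|\nabla u|+|\nabla v|)\,|\nabla\Theta_n| .
\]
Since $|\nabla\Theta_n|\le\frac1n(|\nabla u|+|\nabla v|)
\chi_{\{|u|<2n,\,|v|<2n\}}$, the last integral tends to zero by \eqref{tail}.
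Fatou's lemma gives \eqref{star}.
\end{proof}

The function $0$ is a solution with right-hand side $0$. Hence, if $u$ and $v$
are a sub- and a supersolution of \eqref{pb}, we may apply the lemma to the pairs
$(u,0)$ and $(0,v)$. We find that \eqref{star} holds with
\begin{equation}\label{one}
z=u^+\ \text{ or }\ z=v^-,\qquad P=\beta|\nabla z|,\qquad
Q=\gamma|\nabla z|^q+f .
\end{equation}

The next lemma is the classical level set argument of Talenti \cite{Ta}. We
write $c_N=N\omega_N^{1/N}$.

\begin{lem}\label{lev}
Let $0\le z\in W^{1,q}_0(\Omega)$ satisfy \eqref{star}. Set
$\mu(k)=|\{z>k\}|$ and $R(k)=\frac1\alpha\int_{\{z>k\}}Q$. Then
\begin{gather}
\frac1h\int_{\{k<z\le k+h\}}|\nabla z|^2\le R(k)
\qquad\text{for all }k,h>0,\label{l1}\\
c_N^2\,\mu(k)^{2-\frac2N}\le R(k)\,(-\mu'(k))
\qquad\text{for a.e.\ }k>0.\label{l2}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{l1}, take $\zeta=1$ and $\psi(t)=T_h((t-k)^+)$. The isoperimetric
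inequality, the coarea formula and \eqref{l1} then give
\[
\frac{c_N}h\int_k^{k+h}\mu^{1-\frac1N}\,dt\le
\frac1h\int_{\{k<z\le k+h\}}|\nabla z|
\le R(k)^{\frac12}\Big(\frac{\mu(k)-\mu(k+h)}h\Big)^{\frac12},
\]
and we let $h\to0$.
\end{proof}

We shall use two standard facts. First, $\nabla z=0$ a.e.\ on $z^{-1}(E)$
whenever $E\subset\R$ is a null set. So, if $h\in L^1(\Omega)$ vanishes where
$\nabla z=0$, the function $k\mapsto\int_{\{z>k\}}h$ is absolutely continuous and
tends to $0$ as $k\uparrow\esup z$. Second, a nondecreasing function $F$
satisfies $\int_{k_1}^{k_2}F'\le F(k_2)-F(k_1)$. The function $\mu$ is never
assumed to be continuous.

We can now prove that the values between $0$ and $\Lambda$ are forbidden.
Differential inequalities like \eqref{II} below are the usual way to obtain sharp
a priori bounds by symmetrization, see \cite{AFM,DG}. Here we combine one with
\eqref{I} in order to classify the possible singularities.

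\begin{theo}\label{gap}
Let $\frac N{N-1}<q<2$, and assume \eqref{a}, \eqref{h1} and \eqref{f}. Let
$z=u^+$ for a subsolution $u$ of \eqref{pb}, or $z=v^-$ for a supersolution $v$.
Then either $[z]=0$ or $[z]\ge\Lambda$.
\end{theo}

\begin{proof}
We only use \eqref{star} and \eqref{one}. Multiplying $z$ by
$(\gamma/\alpha)^{1/(q-1)}$ and $f$ by a constant, we reduce to
$\alpha=\gamma=1$. We may suppose that $z$ is unbounded. Put
\[
d=1-\frac{q'}N\in(0,1),\quad Y(k)=\int_{\{z>k\}}|\nabla z|^q,\quad
y=\frac Y{\mu^d},\quad y_*=(d\,c_N^q)^{\frac1{q-1}} .
\]
The function $Y$ is positive, absolutely continuous, and tends to $0$ at
infinity. By \eqref{f}, the decreasing rearrangement of $f$ satisfies
$f^*(\tau)=o(\tau^{-q'/N})$ as $\tau\to0$. Hence $\int_{\{z>k\}}f=o(\mu(k)^d)$,
that is
\begin{equation}\label{R}
R=(y+\vep)\mu^d,\qquad\text{where }0\le\vep(k)\to0\text{ as }k\to\infty .
\end{equation}
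H\"older's inequality on $\{k<z\le k+h\}$ and \eqref{l1} give, as $h\to0$,
\begin{equation}\label{I}
-Y'\le R^{\frac q2}(-\mu')^{1-\frac q2}\qquad\text{a.e.}
\end{equation}
By \eqref{l2}, we may multiply the right-hand side by
$\big(c_N^{-2}\mu^{\frac2N-2}R\,(-\mu')\big)^{q/2}\ge1$. Since
$dq-q(1-\frac1N)=d-1$, this yields
\begin{equation}\label{II}
-Y'\le y_*^{1-q}\,(y+\vep)^q\,\big(-(\mu^d)'\big)\qquad\text{a.e.}
\end{equation}

\emph{Step 1. As $k\to\infty$, either $y\to0$ or $\liminf y\ge y_*$.}
Fix $c\in(0,y_*)$. There is $k_c$ such that $y_*^{1-q}(c+\vep)^q\le c$ on
$[k_c,\infty)$. Suppose that $y(k_0)\ge c>y(k_2)$ for some $k_c\le k_0<k_2$, and
let $k_1=\sup\{k\in[k_0,k_2]:y(k)\ge c\}$. Since $Y$ is continuous and $\mu$ is
nonincreasing, $y(k_1)\ge c$. Thus $k_1<k_2$ and $y<c$ on $(k_1,k_2]$, so that
\eqref{II} gives
\[
Y(k_1)-Y(k_2)\le c\,\big(\mu(k_1)^d-\mu(k_2)^d\big).
\]
This implies $y(k_2)\ge c$, a contradiction.

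Consequently no $c\in(0,y_*)$ lies strictly between $\liminf y$ and
$\limsup y$. If $\liminf y<y_*$, it follows that $y$ has a limit $y_\infty<y_*$.
Integrating \eqref{II} over $(k,\infty)$ and dividing by $\mu(k)^d$, we get
$y_\infty\le y_*^{1-q}y_\infty^q$, which forces $y_\infty=0$.

\emph{Step 2. If $y\to0$, then $[z]=0$.}
In this case $R=o(\mu^d)$. Since $1-\frac2N-\frac1\sigma=d$, inequality
\eqref{l2} reads
\[
(\mu^{-1/\sigma})'\ge\frac{c_N^2}\sigma\,\frac{\mu^d}R\qquad\text{a.e.}
\]
The right-hand side tends to infinity, and hence so does $\mu(k)^{-1/\sigma}/k$.

\emph{Step 3. Conclusion.}
It remains to consider the case $0<[z]<\infty$. Then $\liminf y\ge y_*$ by Steps
1 and 2, and $R=(1+o(1))Y$ by \eqref{R}. Set
\[
D=\limsup_{k\to\infty}k^\sigma\mu(k)=\omega_N[z]^\sigma,\qquad
\nu=1-\frac q2,\qquad \rho=\nu\sigma d,\qquad b=\sigma-\rho .
\]
One checks that $1+\rho=(\sigma+1)\nu$ and $b=(\sigma+1)(1-\nu)$. We divide
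\eqref{I} by $Y^{q/2}$, integrate, and apply H\"older's inequality:
\begin{align*}
\frac{Y(k)^\nu}\nu&\le(1+o(1))\int_k^\infty(-\mu')^\nu\,dt\\
&\le(1+o(1))\Big(\int_k^\infty t^b(-\mu')\,dt\Big)^{\nu}
\Big(\int_k^\infty t^{-1-\rho}\,dt\Big)^{1-\nu}.
\end{align*}
Moreover,
\[
\int_k^\infty t^b(-\mu')\,dt\le\int_{\{z>k\}}z^b
=k^b\mu(k)+b\int_k^\infty t^{b-1}\mu\,dt
\le(D+o(1))\,\frac\sigma\rho\,k^{-\rho}.
\]
It follows that $\limsup k^{\sigma d}Y(k)\le D\sigma(\sigma d)^{-1/\nu}$. On the
other hand $k^{\sigma d}Y=y\,(k^\sigma\mu)^d$, so the same upper limit is at
least $y_*D^d$. As $0<D<\infty$, we obtain
\[
D^{q'/N}\ge\frac{y_*(\sigma d)^{1/\nu}}\sigma
=\omega_N^{q'/N}\Big(N\,d^{\frac1{2-q}}\,\sigma^{\frac1\kappa}\Big)^{q'} .
\]
Therefore
\[
[z]=(D/\omega_N)^{\kappa/N}\ge N^\kappa d^{\frac1{q-1}}\sigma
=\frac1\kappa(N-q')^{\frac1{q-1}}=\Lambda .\qedhere
\]
\end{proof}

We turn to the Morrey estimates. Let $\V$ be the set of functions $g$ such that,
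for some $m>1$,
\begin{equation}\label{V}
g\in L^m(\Omega)\qquad\text{and}\qquad
\lim_{r\to0}\ \sup_{x\in\R^N}\ r^{q'm-N}\int_{B_r(x)}|g|^m=0 .
\end{equation}
By H\"older's inequality, \eqref{V} then holds for every exponent in $[1,m]$.
So $\V$ is a vector space, and it contains every measurable function dominated in
absolute value by one of its elements. Any function satisfying \eqref{f} is in
$\V$, because for $1<m<N/q'$
\[
\int_{B_r(x)}f^m\le\int_0^{\omega_Nr^N}(f^*)^m\,d\tau=o(r^{N-q'm}).
\]
We set
\[
s=\frac q{2-q},\qquad\text{so that}\quad s>q,\quad \kappa s=q',\quad
\frac\sigma s=\frac N{q'} .
\]
If $z\ge0$ and $[z]=0$, then $z^s$ satisfies \eqref{f}, and therefore
$z^s\in\V$.

\begin{lem}\label{mor}
Let $0\le z\in W^{1,q}_0(\Omega)$ satisfy \eqref{star} with
\[
P=K(|\nabla z|+g^{1/q}),\qquad Q=K(|\nabla z|^q+g),
\]
where $K>0$ and $0\le g\in\V$. If $z^s\in\V$, then $|\nabla z|^q\in\V$.
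\end{lem}

\begin{proof}
We localize an estimate of Boccardo--Gallou\"et type \cite{BG}. Take
$m\in(1,2)$ such that both $g$ and $z^s$ satisfy \eqref{V}. Choose
$\theta\in(0,m-1)$, and then $p\in(q,2)$ so close to $q$ that
\begin{equation}\label{p}
(1+\theta)\frac p{2-p}\le sm .
\end{equation}
For $x_0\in\R^N$ and $r>0$, define
\[
\tilde z(x)=r^\kappa z(x_0+rx),\qquad \tilde g(x)=r^{q'}g(x_0+rx),\qquad
\vep=\int_{B_2}(\tilde z^{sm}+\tilde g^m).
\]
Since $(\kappa+1)q=\kappa+2=q'$, the pair $(\tilde z,\tilde g)$ satisfies the
same inequality \eqref{star}, with the same constants, in the rescaled domain.
By \eqref{V}, $\vep\to0$ as $r\to0$, uniformly in $x_0$. We take $r$ so small
that $\vep\le1$. The constants below do not depend on $x_0$ or $r$.

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. We
choose $\zeta=\eta^2$ and $\psi(t)=1-(1+t)^{-\theta}$, so that
$\psi(t)\le\min\{1,t\}$. With $W=(1+\tilde z)^{1+\theta}$, we get
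\[
\int\frac{|\nabla\tilde z|^2}W\eta^2\le
C\int\big(|\nabla\tilde z|\eta+|\nabla\tilde z|^q\eta^2\big)\psi(\tilde z)
+C\int_{B_2}(\tilde g^{1/q}+\tilde g).
\]
In particular the left-hand side is finite. Since $\psi\le1\le W$ and $s>1$,
Young's inequality gives, for every $\delta>0$,
\[
\big(|\nabla\tilde z|\eta+|\nabla\tilde z|^q\eta^2\big)\psi(\tilde z)
\le\delta\,\frac{|\nabla\tilde z|^2}W\eta^2+C_\delta W^s\psi(\tilde z).
\]
Also $W^s\psi(\tilde z)\le C(\tilde z+\tilde z^{sm})$, because $1+\theta<m$.
Taking $\delta$ small, we deduce that
\[
\int_{B_1}\frac{|\nabla\tilde z|^2}W\le
C\int_{B_2}\big(\tilde z+\tilde z^{sm}+\tilde g^{1/q}+\tilde g\big)
\le C\vep^{\frac1{sm}} .
\]
By H\"older's inequality and \eqref{p},
\[
\int_{B_1}|\nabla\tilde z|^p\le
\Big(\int_{B_1}\frac{|\nabla\tilde z|^2}W\Big)^{\frac p2}
\Big(\int_{B_1}W^{\frac p{2-p}}\Big)^{1-\frac p2}\le C\vep^{\frac p{2sm}} .
\]
The left-hand side equals $r^{q'p/q-N}\int_{B_r(x_0)}|\nabla z|^p$. A finite
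covering of $\Omega$ shows that $|\nabla z|\in L^p(\Omega)$, and so
$|\nabla z|^q$ satisfies \eqref{V} with the exponent $p/q>1$.
\end{proof}

In the linearized inequality, Sobolev's inequality will be replaced by that of
Fefferman and Phong \cite{Fe,CF}. It states that, if $1<t\le\frac N2$ and
$0\le V\in L^t_{\rm loc}(\R^N)$, then for all $\phi\in H^1(\R^N)$
\begin{equation}\label{FP}
\int_{\R^N}V\phi^2\le C(N,t)\,
\sup_{x\in\R^N,\,r>0}\Big(r^{2t-N}\int_{B_r(x)}V^t\Big)^{\frac1t}
\int_{\R^N}|\nabla\phi|^2 .
\end{equation}

\begin{theo}\label{comp}
Let $\frac N{N-1}<q<2$ and $\lambda\ge0$. Assume \eqref{a}--\eqref{h2} with
$f\in\V$. If $u$ is a subsolution and $v$ a supersolution of \eqref{pb} such
that $(u^+)^s\in\V$ and $(v^-)^s\in\V$, then $u\le v$ a.e.\ in $\Omega$.
\end{theo}

\begin{proof}
Set $z=(u-v)^+$ and $G=(f+|\nabla u|^q+|\nabla v|^q)\,\chi_{\{u>v\}}$.

\emph{Step 1. $G\in\V$.} By \eqref{one} and Lemma \ref{mor},
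\[
g:=f+|\nabla u^+|^q+|\nabla v^-|^q\in\V .
\]
At a point where $u>v$ we have $u>0$ or $v<0$. Hence, a.e.\ on $\{u>v\}$, one of
$|\nabla u|$ and $|\nabla v|$ is at most $g^{1/q}$, and so
\begin{equation}\label{both}
|\nabla u|+|\nabla v|\le|\nabla z|+2g^{1/q}\qquad\text{a.e.\ on }\{u>v\}.
\end{equation}
By \eqref{both}, \eqref{h1} and Lemma \ref{diff}, $z$ satisfies \eqref{star} with
$P$ and $Q$ of the form required in Lemma \ref{mor}. Since $z\le u^++v^-$, we
have $z^s\in\V$. Thus $|\nabla z|^q\in\V$, and $G\in\V$ by \eqref{both}.

\emph{Step 2. Linearization.}
Suppose that $M=\esup z\in(0,+\infty]$. For $0<k<M$ let
\[
Z=(z-k)^+,\qquad E_k=\{z>k,\ \nabla z\ne0\}.
\]
By \eqref{h2} and Lemma \ref{diff}, inequality \eqref{star} also holds with
\begin{equation}\label{Q}
Q=L\,G^{1/q'}|\nabla z|\le2LG .
\end{equation}
Fix $m>1$ with $G\in L^m(\Omega)$ and put $\theta=1-\frac1m$. Since
$z\in L^1(\Omega)$, we have $Qz^\theta\in L^1(\Omega)$. For $\delta>0$, take
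$\zeta=1$ and
\[
\psi(t)=T_n\big(((t-k)^++\delta)^\theta-\delta^\theta\big)\le((t-k)^+)^\theta
\]
in \eqref{star}. Letting $n\to\infty$, we find
\[
\alpha\theta\into|\nabla Z|^2(Z+\delta)^{\theta-1}\le\into QZ^\theta<\infty .
\]
The functions $(Z+\delta)^{\frac{1+\theta}2}-\delta^{\frac{1+\theta}2}$ belong
to $W^{1,q}(\R^N)$ and vanish outside $\Omega$. By the last estimate they are
bounded in $H^1(\R^N)$. Letting $\delta\to0$, we see that
$\phi=Z^{\frac{1+\theta}2}\in H^1(\R^N)$, with
$\nabla\phi=\frac{1+\theta}2Z^{\frac{\theta-1}2}\nabla z\,\chi_{\{z>k\}}$, and
that
\begin{equation}\label{lin}
\into|\nabla\phi|^2\le C\int_{E_k}G^{1/q'}\,\phi\,|\nabla\phi| ,
\end{equation}
where $C$ does not depend on $k$.

\emph{Step 3. Conclusion.}
Since $2<q'<N$, we can use \eqref{FP} with $t=q'/2$ and
$V=G^{2/q'}\chi_{E_k}$. Together with \eqref{lin} and the Cauchy--Schwarz
inequality, it gives
\begin{equation}\label{abs}
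\into|\nabla\phi|^2\le C\vep_k^{1/q'}\into|\nabla\phi|^2,\qquad
\vep_k=\sup_{x,\,r}\ r^{q'-N}\int_{B_r(x)\cap E_k}G .
\end{equation}
We now let $k\uparrow M$, as in Trudinger's proof of the weak maximum principle
(see \cite[Theorem 8.1]{GT} and \cite[Theorem 3.2]{BP}). For any $r_0>0$,
\[
\vep_k\le\sup_{x,\ r\le r_0}r^{q'-N}\int_{B_r(x)}G\;+\;r_0^{q'-N}\int_{E_k}G .
\]
The first term is small for small $r_0$, by Step 1. For fixed $r_0$ the second
tends to zero as $k\uparrow M$, since $|E_k|\to0$. Hence $\vep_k\to0$, and
\eqref{abs} implies that $\phi=0$ for some $k<M$. This contradicts the definition
of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{gap} gives $[u^+]=[v^-]=0$. Therefore $(u^+)^s$, $(v^-)^s$ and $f$
belong to $\V$, and Theorem \ref{comp} applies.
\end{proof}

\begin{rem}
If $H(x,\xi)\ge-f(x)$, the condition on $v$ in Theorem \ref{main} holds
automatically. Indeed $z=v^-$ then satisfies \eqref{star} with $Q=f$, so that
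$R=o(\mu^d)$, and Step 2 in the proof of Theorem \ref{gap} gives $[v^-]=0$.

For instance, consider \eqref{mod} with $c\equiv\gamma$, $\lambda>0$ and
$f_0\in L^{N/q'}(\Omega)$. By \cite{GMP1,GMP2}, the Dirichlet problem has a
solution $u$ in the class \eqref{en}. We conclude that any other solution $v$
satisfies $v\ge u$ and $[v^+]\ge\Lambda$.
\end{rem}

\subsection{Comments and examples}

The examples below, and those of Section 3, are radially decreasing functions
in $\Omega=B_1$. They solve the equation away from the origin, blow up at the
origin, and have flux $N\omega_Nr^{N-1}|u'(r)|$ tending to $0$ as $r=|x|\to0$.
They satisfy Definition \ref{def}, since $S(u)$ vanishes near the origin and
$\frac1n\int|\nabla T_n(u)|^2$ is the mean of the flux over the levels in
$(0,n)$.

\begin{itemize}
\item[\bf 1.] {\bf The constant $\Lambda$ is optimal for every $\lambda\ge0$.}

Let $U$ be as in \eqref{U}, $a(x,\xi)=\alpha\xi$ and
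\[
H(x,\xi)=\gamma|\xi|^q+\lambda U(x)\min\{1,|\xi|/|\nabla U(x)|\}.
\]
Since $U/|\nabla U|$ is bounded, \eqref{h1} and \eqref{h2} hold with
$f=1+\lambda U\in L^{N/q'}$. Both $0$ and $U$ solve \eqref{pb}, and
$[U]=\Lambda$.

\item[\bf 2.] {\bf The growth of the Lipschitz constant.}

In \eqref{h2} the Lipschitz constant grows like $|\xi|^{q-1}$. No larger power
$|\xi|^p$ can be allowed, even in the class \eqref{en}. Given $p>q-1$, choose
$\tau\in(0,\kappa)$ with $p(\tau+1)\ge1$. Let $u_0=|x|^{-\tau}-1$ and
\[
H(x,\xi)=\frac{N-2-\tau}{|x|}\,
\min\big\{\max\{|\xi|,|\nabla u_0(x)|\},\,2|\nabla u_0(x)|\big\}.
\]
Then $|H|\le C|x|^{-\tau-2}\in L^{N/q'}$. The difference $H(x,\xi)-H(x,\eta)$
vanishes unless $\max\{|\xi|,|\eta|\}\ge\tau|x|^{-\tau-1}$, so it is bounded by
$C(|\xi|+|\eta|)^p|\xi-\eta|$. Yet $u_0$ and $2u_0$ both satisfy \eqref{en} and
solve $-\Delta u=H(x,\nabla u)$.

\item[\bf 3.] {\bf Data in Marcinkiewicz spaces.}

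It is not enough that the quantity in \eqref{f} be bounded. This is seen from
the familiar example $H=(N-2-\tau)|\xi|/|x|$, which satisfies \eqref{h1} and
\eqref{h2} with $f=C|x|^{-q'}$. Both $0$ and $u_0$ solve
$-\Delta u=H(x,\nabla u)$.
\end{itemize}

\section{The case $q=\frac N{N-1}$}

Here $q'=N$, the constant $\Lambda$ vanishes, and the relevant scale is
logarithmic. We write $g\in L(\log L)^t$ when $\into|g|\log^t(e+|g|)<\infty$. On
the basis of radial solutions, Barles and Porretta \cite[Remark 3.2]{BP}
suggested that uniqueness should hold when $|\nabla u|^q$ and the datum belong to
$L(\log L)^{N-1}$. Lemmas \ref{diff} and \ref{lev} allow us to confirm this.

\begin{theo}\label{end}
Let $q=\frac N{N-1}$ and $\lambda\ge0$. Assume \eqref{a}--\eqref{h2} with
$f\in L(\log L)^{N-1}$. If $u$ is a subsolution and $v$ a supersolution of
\eqref{pb} such that $|\nabla u|^q$ and $|\nabla v|^q$ belong to
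$L(\log L)^{N-1}$, then $u\le v$ a.e.\ in $\Omega$.
\end{theo}

\begin{proof}
Define $z$, $G$, $M$ and $E_k$ as in the proof of Theorem \ref{comp}, and suppose
that $M>0$. We apply Lemma \ref{lev} with $Q$ given by \eqref{Q}. Since $Q$
vanishes where $\nabla z=0$, the function $R$ is absolutely continuous. It is
positive on $(0,M)$ by \eqref{l2}. Set
\[
\Gamma(k)=\int_{\{z>k\}}G,\qquad
\ell(k)=\log\frac{e\,|\Omega|}{|\{z\ge k\}|}\ge1 .
\]
The function $\ell$ is nondecreasing, and $\ell'=-\mu'/\mu$ a.e.\ in $(0,M)$.

The set $\{\ell(z)\ge t\}$ is the union of the nested sets $\{z\ge k\}$ with
$\ell(k)\ge t$, so its measure is at most $e^{1-t}|\Omega|$. Hence
$e^{\ell(z)/2}\ell(z)^{N-1}\in L^1(\Omega)$. Distinguishing whether or not
$G\le e^{\ell(z)/2}$, we obtain
\[
J:=\into G\,\ell(z)^{N-1}\le\into e^{\ell(z)/2}\ell(z)^{N-1}
+\into G\,(2\log^+G)^{N-1}<\infty .
\]
It follows that $\int_0^M(-\Gamma')\,\ell^{N-1}\,dk\le J$ and, by \eqref{Q}, that
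\begin{equation}\label{dec}
R(k)\,\ell(k)\le C\int_{E_k}G\,\ell(z)^{N-1}\longrightarrow0
\qquad\text{as }k\uparrow M .
\end{equation}

Next we apply H\"older's inequality, with exponents $N$, $2$ and
$\frac{2N}{N-2}$, to the integral of $Q=LG^{1/N}|\nabla z|$ over
$\{k<z\le k+h\}$. Using \eqref{l1} and letting $h\to0$, we get
\[
-R'\le C(-\Gamma')^{\frac1N}R^{\frac12}(-\mu')^{\frac12-\frac1N}
\qquad\text{a.e.\ in }(0,M).
\]
By \eqref{l2}, we may multiply the right-hand side by
$c_N^{-1}\mu^{\frac1N-1}R^{\frac12}(-\mu')^{\frac12}\ge1$. With Young's
inequality, this gives
\[
-\frac{R'}R\le C\big((-\Gamma')\,\ell^{N-1}\big)^{\frac1N}
\Big(\frac{\ell'}\ell\Big)^{1-\frac1N}
\le\frac{\ell'}\ell+C\,(-\Gamma')\,\ell^{N-1}.
\]
Integrating over $(k_0,k)$, with $0<k_0<k<M$, we find
$R(k_0)\le e^{CJ}R(k)\,\ell(k)$. By \eqref{dec}, $R(k_0)=0$, which is a
contradiction.
\end{proof}

\begin{rem}
The exponent $N-1$ in the condition on the gradients cannot be lowered. The
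radial function with $u(1)=0$ and
\[
-u'(r)=r^{1-N}\Big(\frac{N-1}{\log(e/r)}\Big)^{N-1}
\]
is a nonzero solution of $-\Delta u=|\nabla u|^q$, and
$|\nabla u|^q\in L(\log L)^t$ for all $t<N-1$.

The logarithmic condition on the coefficient $f^{1/N}$ in \eqref{h2} cannot be
relaxed to membership in $L^N$ either. If $-u'(r)=r^{1-N}\log^{-N}(e/r)$, then
$|\nabla u|^q\in L(\log L)^{N-1}$ and $-\Delta u=b(x)|\nabla u|$, where
$b=N/(r\log(e/r))\in L^N(B_1)$.
\end{rem}

\end{document}
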